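# Two-Sided Step-Up Testing on Gaussian Random Designs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A standard way to select variables in a linear model is to pass the two-sided least squares $t$-tests to the procedure of Hochberg, Hommel, or Benjamini and Hochberg. The usual theory does not cover this practice, because the estimated coefficients have correlations of both signs. We study it when the design has $n$ rows and $m$ columns of independent Gaussian entries. We construct a coupling under which increasing one null statistic never pulls another back across a rejection threshold. It follows that the null $p$-values satisfy the Simes inequality, with constant one, for every $n>m$ and every level. This gives familywise error and false exceedance control with no model for the response. In the Gaussian linear model, we also prove that the unmodified Benjamini–Hochberg procedure has false discovery rate at most $\alpha\le 1/2$ for every coefficient vector, provided $n-m$ exceeds an absolute constant times $\log^3(m/\alpha)$. No sparsity or signal strength condition is needed, and $m/n$ may be arbitrarily close to one.

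## 1 Introduction

We study the problem of testing which of $m$ regression coefficients are nonzero from $n>m$ observations. Least squares supplies a two-sided $p$-value for each coefficient, and the goal is to turn these into a list of discoveries with a guaranteed error rate. Our interest is in the procedures that analysts already use, with no change to the statistics or the critical values.

Dependence makes this hard. The classical step-up procedures are justified under positive dependence, which two-sided tests of correlated estimates generally lack. The difficulty is already present when the covariates are independent Gaussians, the standard benchmark in the variable selection literature. The covariance of the estimates is then an inverse Wishart matrix. Every pair of estimates is correlated, the signs are random, and the mean squared correlation is $1/(n-m+2)$ however large $m$ is. To our knowledge, finite-sample validity at the nominal level has been open even in this model.

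Our main observation is that the randomness of the design can be used to repair the signs. Conditioning on a large value of one null statistic shifts the other estimates, some toward zero and some away from it. Under a Gaussian design, the direction of this shift is a Gaussian vector with the same covariance as the estimation noise. Rotating the two vectors into each other turns the shift into a dilation. The rotation also disturbs the standard errors, but we show that the dilation dominates at every threshold that matters.

This gives the Simes inequality for all sample sizes and levels (Theorem 1). Nonnull statistics are not monotone under the coupling, so the false discovery rate needs a second argument. We show that a nonnull statistic leaves the rejection region at most about as often as a null statistic enters it, up to a constant factor. The resulting error is smaller than the part of the error budget that the nonnull hypotheses leave unused (Theorem 2). Throughout, probabilities are taken over both the design and the response.

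## 2 Background

The inequality of Simes (1986) underlies the procedures of Hochberg (1988) and Hommel (1988). It is also the global null case of false discovery rate (FDR) control by the procedure of Benjamini and Hochberg (1995), which we call BH. These guarantees extend from independence to total positivity (Sarkar, 1998) and to positive regression dependence (Benjamini and Yekutieli, 2001). For absolute values of centered Gaussians, total positivity requires a special sign pattern in the precision matrix (Karlin and Rinott, 1981), which a random design need not have. Under arbitrary dependence, the FDR bound grows by a factor of about $\log m$.

Recent work has clarified what holds for a fixed Gaussian correlation matrix. Dobriban (2026) showed that two-sided BH can exceed its level, and Lei (2026) that the ratio of FDR to level is unbounded over Gaussian models. Some assumption on the design is therefore needed. Zhang (2026) proved the two-sided Simes inequality for $z$-tests at levels below a dimension-dependent cutoff, for three tests near level $0.05$, and for many tests with sparse or block correlations. Wei (2026) proved it for all correlation matrices with a factor $e$, and deduced an FDR bound of order $\alpha\log(1/\alpha)$ through the linking argument of Su (2018). Both Zhang and Wei list the inequality with constant one as open. Their results do not give the nominal level for the dense matrices, of unrestricted dimension, that arise here.

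Other methods obtain FDR control in regression by changing the procedure. These include knockoffs (Barber and Candès, 2015; Candès et al., 2018), knockoff-assisted BH (Sarkar and Tang, 2022), and conditional calibration (Fithian and Lei, 2022). Asymptotic guarantees are available for thresholding debiased estimates under sparsity (Javanmard and Javadi, 2019).

Several of our tools are borrowed. The telescoping identity (3) below is from Benjamini and Yekutieli (2001). Loper et al. (2022) prove positive regression dependence by coupling the underlying variables monotonically given one statistic, using the theorem of Efron (1965). We use the same proof strategy, with a different coupling because our statistics are not monotone in the data. Counting pivotal coordinates, as in Appendix B, is familiar from percolation (Russo, 1981).

## 3 Coupling Least Squares Statistics

### 3.1 Least squares $p$-values

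Let $X$ be an $n\times m$ matrix with columns $X_j$, let $Y\in\mathbb R^n$, and let $\nu=n-m\ge1$. Write
$$K=(X^\top X)^{-1},\quad \hat\beta=KX^\top Y,\quad \mathrm{RSS}=\|Y-X\hat\beta\|^2,\quad \tau_j=\frac{\hat\beta_j}{\sqrt{K_{jj}\,\mathrm{RSS}}}.$$
The usual $t$-statistic is $\sqrt\nu\,\tau_j$. Its two-sided $p$-value is $p_j=F(|\tau_j|)$, where $F(x)=\mathrm{pr}(|T|>\sqrt\nu\,x)$ and $T$ has the Student distribution with $\nu$ degrees of freedom.

Let $\mathcal N$ be the set of nulls. Put $m_0=|\mathcal N|$, $m_1=m-m_0$, $\pi_0=m_0/m$ and $\pi_1=m_1/m$. We use two models.

**Model G.** The entries of $X$ and $\varepsilon$ are independent standard normals, $Y=X\beta+\varepsilon$, and $\mathcal N=\{j:\beta_j=0\}$. In this model we write $z_j=(\hat\beta_j-\beta_j)/\sqrt{K_{jj}\,\mathrm{RSS}}$.

Arbitrary unknown variances for the noise and for each column can be absorbed into $\beta$.

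**Model F.** The matrix $(Y,X_{\mathcal N^c})$ has full column rank almost surely. Given this matrix, the columns $X_j$, $j\in\mathcal N$, are independent Gaussian vectors. Each has mean in the span of $X_{\mathcal N^c}$ and covariance a positive multiple of the identity.

Model F contains Model G. It allows an intercept, arbitrary nonnull covariates, and a response that is nonlinear, discrete or heavy-tailed.

### 3.2 A rotation coupling

The following lemma realizes all the conditional laws given one null statistic on a single probability space.

**Lemma 1 (coupling).** *Assume Model G, fix $i\in\mathcal N$, and let $S=|\tau_i|/(1+\tau_i^2)^{1/2}$. There are random real-analytic functions $\lambda(s)>0$ and $\tau_j(s),z_j(s),r_j(s)$, $j\ne i$, on $(0,1)$. They are jointly independent of $S$, they satisfy $|r_j(s)|<1$, and they have the following properties, where $x=s/(1-s^2)^{1/2}$.*

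*(a) $\tau_j(S)=\tau_j$ and $z_j(S)=z_j$. If $j\in\mathcal N$, then $\tau_j(\cdot)=z_j(\cdot)$.*

*(b) For every $j\ne i$,*
$$\tau_j'=s\left[\tau_j\left\{1+x^2+\lambda\left(r_j^2+r_jz_j/x\right)\right\}+\lambda z_j\right].\tag{1}$$

*(c) If $j\in\mathcal N$, then $|\tau_j(s)|$ has strictly positive derivative wherever $0<|\tau_j(s)|\le2x$.*

The proof is in Appendix A. Here $x$ plays the role of $|\tau_i|$. In the analysis of a step-up procedure, only thresholds below $x$ enter, so the restriction in (c) costs nothing.

## 4 Testing with Least Squares Statistics

### 4.1 Familywise error rate control

**Theorem 1.** *Assume Model F. Let $I\subset\mathcal N$ be nonempty, and let $p_{I,(1)}\le\dots\le p_{I,(|I|)}$ be its ordered $p$-values. For every $n>m$ and $\alpha\in(0,1)$,*
$$\mathrm{pr}\left(p_{I,(k)}\le k\alpha/|I|\ \text{ for some }k\right)\le\alpha .$$

Every true intersection hypothesis is thus tested validly by the Simes test. By the closure principle (Marcus et al., 1976), Hommel's procedure controls the familywise error rate at level $\alpha$ under every configuration of nulls. So does Hochberg's procedure, whose rejections are a subset of Hommel's.

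### 4.2 False exceedance rate control

Let FDP denote the false discovery proportion. Lehmann and Romano (2005, Theorem 3.2) consider the step-down procedure with critical values
$$\frac{(\lfloor\gamma k\rfloor+1)\alpha}{m+\lfloor\gamma k\rfloor+1-k},\qquad k=1,\dots,m.$$
They prove that $\mathrm{pr}(\mathrm{FDP}>\gamma)\le\alpha$ whenever the null $p$-values satisfy the Simes inequality. Theorem 1 supplies this hypothesis under Model F. It likewise validates the simultaneous FDP bounds of Goeman et al. (2019), which rest on the same inequality.

### 4.3 False discovery rate control

Put $t_k=k\alpha/m$. The BH procedure rejects the $R$ smallest $p$-values, where $R$ is the largest $k$ with $p_{(k)}\le t_k$, or zero if there is none.

The argument of Su (2018) gives a first bound. Suppose BH makes $N\ge\gamma R>0$ false discoveries. Then the $N$th smallest null $p$-value is at most $(\pi_0\alpha/\gamma)N/m_0$, so Theorem 1 gives $\mathrm{pr}(\mathrm{FDP}\ge\gamma)\le\pi_0\alpha/\gamma$. Integrating over $\gamma$,
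$$\mathrm{FDR}\le\pi_0\alpha\left\{1+\log\frac1{\pi_0\alpha}\right\}\tag{2}$$
under Model F, for every $n>m$. Our second theorem removes the logarithm.

**Theorem 2.** *There is an absolute constant $A$ with the following property. Assume Model G, let $\alpha\le1/2$, and put $L=\log(m/\alpha)$. If $n-m\ge A^2L^3$, then for every $\beta\in\mathbb R^m$ the BH procedure satisfies*
$$\mathrm{FDR}\le\pi_0\alpha+A\,\pi_1\alpha\left(\frac{L^3}{n-m}\right)^{1/2}\le\alpha .$$

The factor $\pi_1$ is what makes this a guarantee at the nominal level. With one signal, the gap between $\pi_0\alpha$ and $\alpha$ is only $\alpha/m$, so an error term that merely tends to zero would not suffice. The proof is in Appendix B.

### 4.4 Known variance

The same rotation shows that the conjectured two-sided Gaussian Simes inequality holds on average over inverse Wishart covariances.

**Proposition 1.** *Let $K^{-1}$ be an $m\times m$ Wishart matrix with identity scale and integer degrees of freedom $n\ge m$. Given $K$, let $Z$ be centered Gaussian with covariance equal to the correlation matrix of $K$. Then the $p$-values $2\Phi(-|Z_j|)$ satisfy the Simes inequality at every level.*

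## 5 Discussion

### 5.1 Few residual degrees of freedom

Theorem 1 holds even with one residual degree of freedom, but Theorem 2 does not cover that case. The constant $A$ produced by our proof is large, and we have not optimized it. When $n-m<A^2L^3$ and signals are present, our best bound is (2). We do not know whether $\mathrm{FDR}\le\alpha$ holds throughout that range.

### 5.2 Fixed and correlated designs

Our guarantees average over the design, as those of Candès et al. (2018) do. They do not settle the Simes conjecture for an individual correlation matrix. Model F also lets null covariates be correlated only through the nonnull ones. Under more general correlation the shift direction has a nonzero mean, and the rotation no longer preserves the distribution.

## Appendix A: The coupling and the Simes inequality

### A.1 Proof of Lemma 1

Let $W=X_{-i}$ and $K^\circ=(W^\top W)^{-1}$. Given $W$, the residuals of $\varepsilon$ and $X_i$ after projection on $W$ are independent standard Gaussian vectors in dimension $\nu+1$. Let $\rho_0,\rho_1$ be their lengths, and let $g=\rho_0/\rho_1$. Replace $X_i$ by $-X_i$ if the cosine of the angle between them is negative, which changes no $p$-value. Call the resulting cosine $S$. For $j\ne i$ put
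$$U_j=\frac{(K^\circ W^\top\varepsilon)_j}{(K^\circ_{jj})^{1/2}},\qquad V_j=\frac{(K^\circ W^\top X_i)_j}{(K^\circ_{jj})^{1/2}},\qquad \mu_j=\frac{\beta_j}{(K^\circ_{jj})^{1/2}}.$$
Given $W$, the objects $U,V,\rho_0,\rho_1,S$ are independent. Both $U$ and $V$ are centered Gaussian, with covariance equal to the correlation matrix of $K^\circ$. The density of $S$ is proportional to $(1-s^2)^{\nu/2-1}$.

The partitioned regression formulas give
$$\hat\beta_i=gS,\quad K_{ii}=\rho_1^{-2},\quad \mathrm{RSS}=\rho_0^2(1-S^2),\quad K_{jj}=K^\circ_{jj}(1+V_j^2/\rho_1^2).$$
Hence $\tau_i=S/(1-S^2)^{1/2}$, in agreement with the definition of $S$ in the lemma, and
$$\tau_j=\frac{\mu_j+U_j-gSV_j}{g\{(1-S^2)(\rho_1^2+V_j^2)\}^{1/2}}.$$

Let $\theta(s)=\arctan(gs)$, and rotate:
$$\tilde U=U\cos\theta(S)-V\sin\theta(S),\qquad \tilde V=U\sin\theta(S)+V\cos\theta(S).$$
Given $(W,\rho_0,\rho_1,S)$, the pair $(\tilde U,\tilde V)$ has the same law as $(U,V)$. Therefore $\Omega=(W,\rho_0,\rho_1,\tilde U,\tilde V)$ is independent of $S$.

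Define the following functions of $\Omega$ and $s$:
$$U(s)=\tilde U\cos\theta(s)+\tilde V\sin\theta(s),\qquad V(s)=\tilde V\cos\theta(s)-\tilde U\sin\theta(s),$$
$$d_j=g\{(1-s^2)(\rho_1^2+V_j^2)\}^{1/2},\qquad z_j=\frac{U_j-gsV_j}{d_j},\qquad \tau_j=z_j+\frac{\mu_j}{d_j},$$
$$r_j=\frac{V_j}{(\rho_1^2+V_j^2)^{1/2}},\qquad \lambda=\frac{g^2}{1+g^2s^2}.$$
Part (a) is immediate.

For (b), the numerator $U_j-gsV_j$ equals $\tilde U_j(1+g^2s^2)^{1/2}$, whose logarithmic derivative is $\lambda s$. Also $V_j'=-U_j\theta'=-\lambda U_j/g$. Substituting $U_j=gsV_j+z_jd_j$,
$$-\frac{d_j'}{d_j}=\frac{s}{1-s^2}+\frac{\lambda U_jV_j}{g(\rho_1^2+V_j^2)}=s\left\{1+x^2+\lambda\left(r_j^2+r_jz_j/x\right)\right\}.$$
Since $\tau_j'=-\tau_jd_j'/d_j+\lambda sz_j$, this proves (1).

For null $j$ with $0<|\tau_j|\le2x$, equation (1) gives
$$\tau_j'/\tau_j=s\{1+x^2+\lambda(1+r_j^2+r_j\tau_j/x)\}\ge s\{1+\lambda(1-|r_j|)^2\}>0,$$
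which is (c). ∎

### A.2 A leave-one-out identity

Let $w=\alpha/m$ and $c_k=F^{-1}(t_k)$, so that $c_1>\dots>c_m>0$. Let $M_i$ be the number of BH rejections when $p_i$ is replaced by zero. Then $M_i>k$ exactly when, for some $l>k$, at least $l-1$ indices $j\neq i$ have $|\tau_j|\ge c_l$.

The events $\{p_i\le t_k,\ R=k\}$ and $\{p_i\le t_k,\ M_i=k\}$ coincide. Since null $p$-values are uniform, summation by parts gives
$$\mathrm{FDR}=w\sum_{i\in\mathcal N}\sum_{k=1}^m\mathrm{pr}(M_i=k\mid p_i\le t_k)=\pi_0\alpha+w\sum_{i\in\mathcal N}\sum_{k<m}D_{ik},\tag{3}$$
where $D_{ik}=\mathrm{pr}(M_i\le k\mid p_i\le t_k)-\mathrm{pr}(M_i\le k\mid p_i\le t_{k+1})$.

Let $M_i(s)$ be computed from the coupled values $\tau_j(s)$. Write $u(s)=\mathrm{pr}(S>s)$, so that $p_i=u(S)$. Define $h_k$ by $h_k\{u(s)\}=\mathrm{pr}\{M_i(s)\le k\}$. By Lemma 1,
$$D_{ik}=\int_0^1\{h_k(yt_k)-h_k(yt_{k+1})\}\,dy.\tag{4}$$
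Only values $u(s)\le t_{k+1}$ occur in (4). For these, $x\ge c_l$ for all $l>k$.

### A.3 Proofs of Theorem 1 and Proposition 1

*Proof of Theorem 1.* Condition on $(Y,X_{I^c})$ and project on the orthogonal complement of $X_{I^c}$. The statistics $\tau_j$, $j\in I$, are those of the regression of the projected response on the projected columns $X_I$. The projected response is a fixed nonzero vector, and the projected columns are independent centered spherical Gaussians.

The statistics are unchanged by a common rotation and by positive rescaling of each vector. Their law is therefore that of Model G with $\beta=0$, with $|I|$ columns and the same $\nu$. It suffices to treat that model, in which the probability in question is the FDR.

Fix $i$ and $k$, and consider the interval of $s$ where $u(s)\le t_{k+1}$. By Lemma 1(c), whenever $|\tau_j(s)|=c_l$ with $l>k$, its derivative is positive. Each indicator $1\{|\tau_j(s)|\ge c_l\}$ is therefore nondecreasing on this interval, and so is $1\{M_i(s)>k\}$. Hence $h_k$ is nondecreasing on $(0,t_{k+1}]$. By (4), $D_{ik}\le0$, and (3) completes the proof. ∎

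*Proof of Proposition 1.* Realize $Z_j=\hat\beta_j/K_{jj}^{1/2}$ in Model G with $\beta=0$, now allowing $n=m$. In the notation of Section A.1, $x=|Z_i|=\rho_0S$ is independent of $(W,U,V,\rho_1)$, and
$$Z_j=\frac{\rho_1U_j-xV_j}{(\rho_1^2+V_j^2)^{1/2}}.$$
Rotate $(U,V)$ through the angle $\arctan(x/\rho_1)$. The numerator becomes $\tilde U_j(\rho_1^2+x^2)^{1/2}$, and $dV_j/dx=-\rho_1U_j/(\rho_1^2+x^2)$. Thus
$$\frac{dZ_j}{dx}=Z_j\,\frac{x(1+r_j^2)+r_jZ_j}{\rho_1^2+x^2}.$$
So $|Z_j|$ has positive derivative when $0<|Z_j|\le x$. The proof of Theorem 1 now applies with normal critical values. ∎

## Appendix B: Nonnull statistics

Throughout, assume Model G and $\alpha\le1/2$. Theorem 2 is trivial if $m=1$ or $m_0=0$, so assume $m\ge2$ and fix $i\in\mathcal N$. Then $L>1$ and $w=e^{-L}$. By changing the signs of columns, we may take $\beta_j>0$ for all $j\notin\mathcal N$. Unsubscripted $C$ denotes an absolute constant that may change between uses.

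For $j\ne i$ and $k<m$, the event $\{M_i>k\}$ has the form $\{|\tau_j|\ge C_{jk}\}$. Here
$$C_{jk}\in\{0,c_{k+1},\dots,c_m,\infty\}$$
is determined by the statistics other than $\tau_i$ and $\tau_j$.

We also need the weights
$$\omega_k(u)=\frac1{\max(u,t_k)}-\frac1{\max(u,t_{k+1})}.$$
Each is nonnegative and nonincreasing in $u$, and
$$\sum_{k<m}\omega_k(u)\le\frac1w,\qquad \int_0^1\sum_{k<m}\omega_k(u)\,du=\log m.\tag{5}$$

### B.1 Downward crossings

For $j\notin\mathcal N$, let $B_j=\|X_j\|$ and let $f$ be its $\chi_n$ density. The length $B_j$ is independent of $S$ and of the rest of $\Omega$, meaning $\Omega$ with $X_j$ replaced by its direction. This is because the law of $(\tilde U,\tilde V)$ given $W$ depends only on the directions of the columns.

The length enters the coupled statistics only through $\mu_j$, which is proportional to $B_j$. Thus
$$\tau_j(s)=z_j(s)+B_j\eta_j(s),$$
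where $\eta_j(s)>0$, $z_j(s)$ and all the other paths are free of $B_j$. Evaluating at $s=S$, define
$$Q_{jk}=1\{0<C_{jk}<\infty\}\,\frac1{\eta_j}f\!\left(\frac{C_{jk}-z_j}{\eta_j}\right)\left\{-g^2(1+|r_j|)z_j-C_{jk}\right\}_+ .$$
Stirling's bound gives $\sup_b bf(b)\le\sqrt n$. Since $Q_{jk}$ vanishes unless $z_j<0$,
$$Q_{jk}\le2g^2\sqrt n.\tag{6}$$

**Lemma 2.** *For every $k<m$, $\ D_{ik}\le\nu^{-1}\sum_{j\notin\mathcal N}E\{\omega_k(p_i)Q_{jk}\}$.*

*Proof.* Take $s_1<s_2<1$ with $u(s_1)\le t_{k+1}$. At any fixed $s$, each $\tau_j(s)$ has a continuous law. By analyticity, each $|\tau_j(\cdot)|$ almost surely meets the levels $c_l$ only finitely often on $[s_1,s_2]$, and not at the endpoints.

Almost surely, a nonnull path does not meet a level at the same time as any other path. Indeed, given everything but $B_j$, only finitely many values of $B_j$ would allow this.

Suppose $M_i(s_1)>k\ge M_i(s_2)$. Then $1\{M_i(s)>k\}$ equals one just before some $s$ and zero just after. By Lemma 1(c), null paths cannot cause this. So some $j\notin\mathcal N$ has $|\tau_j(s)|=C_{jk}(s)=c_l$ with $l>k$, and $|\tau_j|'(s)\le0$.

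Recall that $c_l\le x$. If $\tau_j=-c_l$, then $z_j<0$ and (1) gives
$$\tau_j'/s=-c_l(1+x^2+\lambda r_j^2)+\lambda z_j(1-r_jc_l/x)<0.$$
In that case $|\tau_j|$ is increasing, so we must have $\tau_j=c_l$. There, since $\lambda\le g^2$,
$$(-\tau_j')_+=s\left\{-\lambda z_j(1+r_jc_l/x)-c_l(1+x^2+\lambda r_j^2)\right\}_+\le s\left\{-g^2(1+|r_j|)z_j-c_l\right\}_+ .$$

Now condition on the rest of $\Omega$. We have $\tau_j(s)=c_l$ exactly when $B_j=b(s):=\{c_l-z_j(s)\}/\eta_j(s)$, and then $\tau_j'=-\eta_jb'$. By the one-dimensional area formula, the expected number of solutions of $B_j=b(s)$ in a Borel set is the integral of $f\{b(s)\}|b'(s)|$ over that set. Apply this to $\{s\in[s_1,s_2]:C_{jk}(s)=c_l,\ b'(s)\ge0\}$. Summing over $l$ and $j$ and taking expectations,
$$h_k\{u(s_2)\}-h_k\{u(s_1)\}\le\sum_{j\notin\mathcal N}\int_{s_1}^{s_2}E(Q_{jk}\mid S=s)\,s\,ds .$$

The density of $S$ is $-u'(s)\propto(1-s^2)^{\nu/2-1}$, so
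$$s\,u(s)\le E(S;\,S>s)=-u'(s)(1-s^2)/\nu\le-u'(s)/\nu.$$
Consequently
$$h_k(yt_k)-h_k(yt_{k+1})\le\frac1\nu\sum_{j\notin\mathcal N}\int_{yt_k}^{yt_{k+1}}E(Q_{jk}\mid p_i=v)\,\frac{dv}v .$$
The set of $y\in(0,1)$ with $yt_k<v<yt_{k+1}$ has length $v\,\omega_k(v)$. Substituting in (4) proves the lemma. ∎

### B.2 Comparison with a null statistic

Fix $j\notin\mathcal N$. Project $\varepsilon$ and the columns of $X_{-j}$ on the orthogonal complement of $X_j$. Let $J$ be the inverse Gram matrix of the projected columns, and let $q$ be the coefficient vector of the projected noise on them. Then $\hat\beta_{-j}=\beta_{-j}+q$ and $K_{-j,-j}=J$. The projected vectors therefore determine RSS and every $\tau_l$ with $l\ne j$.

The coordinates $\varepsilon_0=X_j^\top\varepsilon/B_j$ and $a=X_{-j}^\top X_j/B_j$ are standard Gaussian, independent of $X_j$ and of the projected vectors. Put
$$\ell=(1+\|q\|^2)^{1/2},\qquad \xi=(a^\top q-\varepsilon_0)/\ell.$$
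Let $\mathcal F_j$ be generated by the direction of $X_j$, the projected vectors, and the component of $(\varepsilon_0,a)$ orthogonal to $(-1,q)$. Then $\xi$ is standard normal and independent of $\mathcal F_j$, while $p_i$ and $C_{jk}$ are $\mathcal F_j$-measurable.

Partitioned regression gives $B_j(\hat\beta_j-\beta_j)=-\ell\xi$ and $B_j^2K_{jj}=1+a^\top Ja$. Therefore
$$z_j=-\frac{\xi}{\Delta(\xi)},\qquad \eta_j=\frac{\beta_j}{\ell\Delta(\xi)},\qquad \Delta(\xi)=\frac{\{\mathrm{RSS}\,(1+a^\top Ja)\}^{1/2}}{\ell}.$$
Given $\mathcal F_j$, the vector $a$ is affine in $\xi$ with slope $q/\ell$. So $\Delta$ is a smooth positive function of $\xi$, and
$$|\Delta'|\le\Lambda:=(\mathrm{RSS}\;q^\top Jq)^{1/2}/\ell^2.$$

Let $\delta=A_1(L/\nu)^{1/2}$, and define the events
$$\mathcal A_j=\{\Lambda\le2,\ \Delta(0)\ge\sqrt\nu/2\}\in\mathcal F_j,\qquad \mathcal G_j=\{g^2(1+|r_j|)\le1+\delta\}.$$

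**Lemma 3.** *There is an absolute constant $A_1\ge4$ such that the following hold whenever $\delta\le1/4$. First, $2c_1\le\delta$. Second, each of the events $\mathcal A_j\cap\mathcal G_j$ and $\{\mathrm{RSS}\ge(1-\delta)\nu\}$ has probability at least $1-e^{-5L}$.*

*Proof.* The variable $S^2$ is $\mathrm{Beta}(1/2,\nu/2)$, which is stochastically smaller than $\mathrm{Beta}(1,\nu/2)$. Hence $w\le(1+c_1^2)^{-\nu/2}$. This gives $c_1^2\le e^{2L/\nu}-1\le4L/\nu$, and the first claim follows.

For the second claim we use the normal tail bound and $\mathrm{pr}(|\chi_d^2/d-1|>y)\le2e^{-dy^2/8}$ for $0<y<1$. We have $\mathrm{RSS}\sim\chi^2_\nu$ and $\rho_0^2,\rho_1^2\sim\chi^2_{\nu+1}$. Also $|r_j|\le|V_j|/\rho_1$, with $V_j$ standard normal. So $\mathcal G_j$ and the event concerning RSS each fail with probability at most $Ce^{-\nu\delta^2/C}$.

The matrix $J^{-1}$ is Wishart with $n-1$ degrees of freedom, and $q\mid J\sim N(0,J)$. Multiplying the densities shows that, given $q$, the matrix $J^{-1}$ is Wishart with $n$ degrees of freedom and scale $(I+qq^\top)^{-1}$. For a $d\times d$ Wishart matrix $G$ with $n$ degrees of freedom and scale $\Sigma$, and a fixed $v\ne0$, one has $v^\top\Sigma^{-1}v/v^\top G^{-1}v\sim\chi^2_{n-d+1}$ (Muirhead, 1982, Theorem 3.2.12). Thus
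$$H:=\|q\|^2\ell^2/(q^\top Jq)\sim\chi^2_{\nu+2},\qquad \Lambda^2\le\mathrm{RSS}/H.$$

Finally, $1+a^\top Ja=B_j^2K_{jj}$ is the ratio of a $\chi_n^2$ variable to a $\chi^2_{\nu+1}$ variable. The variable $\ell^2$ has the same law, since $q\mid J\sim N(0,J)$. Outside an event of probability $Ce^{-\nu/C}$, all of the following hold:

- both $1+a^\top Ja$ and $\ell^2$ are within a factor $11/9$ of $n/(\nu+1)$;
- $0.9\nu\le\mathrm{RSS}\le2\nu$ and $H\ge\nu/2$;
- $|\xi|\le\sqrt\nu/10$.

Then $\Lambda\le2$ and $\Delta(0)\ge\Delta(\xi)-2|\xi|\ge(0.77-0.2)\sqrt\nu$, so $\mathcal A_j$ holds. Since $\nu\ge\nu\delta^2=A_1^2L$ and $L>1$, a large $A_1$ suffices. ∎

From now on assume $\delta\le1/4$. On $\mathcal A_j$, the function $c\Delta$ is $\delta$-Lipschitz for $0<c\le c_1$. It has a unique fixed point $\xi_c>0$, and $-z_j\ge c$ exactly when $\xi\ge\xi_c$.

Let $\phi$ be the standard normal density. On $\mathcal A_j\cap\{0<C_{jk}<\infty\}$ define
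$$\Pi_{jk}=\xi_c\,\phi(\xi_c)\quad\text{with }c=C_{jk},$$
and set $\Pi_{jk}=0$ elsewhere. This variable is $\mathcal F_j$-measurable and does not depend on $\beta_j$.

**Lemma 4.** *For every $k<m$, $\ E(Q_{jk}1_{\mathcal A_j\cap\mathcal G_j}\mid\mathcal F_j)\le7\,\Pi_{jk}+2e^{-1/(4\delta)}$.*

*Proof.* Work on $\mathcal A_j$ with $c=C_{jk}\in(0,\infty)$. The argument of $f$ in $Q_{jk}$ is $b(\xi)=\ell\{\xi+c\Delta(\xi)\}/\beta_j$, and $b'\ge(1-\delta)\ell/\beta_j$. On $\mathcal G_j$,
$$Q_{jk}\le\frac{f\{b(\xi)\}\,b'(\xi)}{1-\delta}\,\{(1+\delta)\xi-c\Delta(\xi)\}_+ .$$
Since $\int f(b)b'\,d\xi\le1$, the conditional expectation is at most
$$\tfrac43\sup_\xi\ \phi(\xi)\,\{(1+\delta)\xi-c\Delta(\xi)\}_+ .$$

Write $\xi=\xi_c+y$. The expression in braces is at most $\delta\xi_c+(1+\delta)y+\delta|y|$. There are two cases.

- For $y<0$, this bound equals $\delta\xi_c+y$, which is positive only if $\xi>(1-\delta)\xi_c$.
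- For $y\ge0$, we have $\phi(\xi)\le\phi(\xi_c)e^{-y^2/2}$ and $(1+2\delta)ye^{-y^2/2}\le1$.

The supremum is therefore at most
$$\phi(\xi_c)+\delta\xi_c\,\phi\{(1-\delta)\xi_c\}.$$

Student quantiles exceed normal ones in absolute value, and $\alpha\le1/2$, so $c\sqrt\nu\ge0.67$. Hence $\xi_c\ge c\Delta(0)/(1+\delta)\ge1/4$, and the first term is at most $4\Pi_{jk}$.

If $\delta\xi_c^2\le1$, the second term is at most $e\delta\,\Pi_{jk}\le\Pi_{jk}$. Otherwise it is at most $\xi_c\phi(3\xi_c/4)\le e^{-\xi_c^2/4}\le e^{-1/(4\delta)}$. Multiplying by $4/3$ gives the claim. ∎

### B.3 The crossing rate of null statistics

Up to a factor close to one, $\Pi_{jk}$ is the rate at which a dilation would carry statistic $j$ across $-C_{jk}$ if $\beta_j$ were zero. The null statistics share the total crossing rate equally. This yields the factor $1/m_0$ in the next lemma.

**Lemma 5.** *For every $j\notin\mathcal N$,*
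$$E\sum_{k<m}\omega_k(p_i)\Pi_{jk}\le\frac{5}{4m_0}\left\{\delta\nu\log m+\frac{\sqrt{2\nu}}{w}\,e^{-5L/2}\right\}.$$

*Proof.* Set $\beta_j=0$, which leaves the left side unchanged. The set $\mathcal N'=(\mathcal N\setminus\{i\})\cup\{j\}$ now consists of $m_0$ nulls. Permuting them preserves the law of $\tau=(\tau_1,\dots,\tau_m)$. Define the bounded function
$$\Psi(\tau)=\sum_{k<m}\omega_k\{F(|\tau_i|)\}\,1\{M_i(\tau)>k\}.$$
We bound the derivative of $E\Psi(\kappa\tau)$ at $\kappa=1$ from above and from below.

Multiplying $\tau$ by $\kappa$ is the same as dividing RSS by $\kappa^2$. As $\mathrm{RSS}\sim\chi^2_\nu$ is independent of $(X,\hat\beta)$,
$$E\Psi(\kappa\tau)=E\left\{\Psi(\tau)\,\kappa^\nu e^{-(\kappa^2-1)\mathrm{RSS}/2}\right\}.$$
Differentiate, and split according to whether $\mathrm{RSS}\ge(1-\delta)\nu$. By (5), Lemma 3 and the Cauchy–Schwarz inequality,
$$\frac{d}{d\kappa}E\Psi(\kappa\tau)\Big|_{\kappa=1}=E\{\Psi(\tau)(\nu-\mathrm{RSS})\}\le\delta\nu\log m+\frac{\sqrt{2\nu}}{w}\,e^{-5L/2}.\tag{7}$$

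For the lower bound, take $\kappa>1$ and $l\in\mathcal N'$, and let $\mathcal E_{lk}=\{C_{lk}/\kappa\le|\tau_l|<C_{lk}\}$. On this event $M_i(\tau)\le k<M_i(\kappa\tau)$. Both factors in each term of $\Psi$ are nondecreasing under dilation, so
$$\Psi(\kappa\tau)-\Psi(\tau)\ge\sum_{k<m}\omega_k(p_i)\Big(\sum_{l\in\mathcal N'}1_{\mathcal E_{lk}}-\sum_{l<l'\text{ in }\mathcal N'}1_{\mathcal E_{lk}\cap\mathcal E_{l'k}}\Big).$$

Each intersection has probability $o(\kappa-1)$. To see this, note that it forces both $|\tau_l|$ and $|\tau_{l'}|$ into $\bigcup_{h}[c_h/\kappa,c_h)$. Given $(X,\mathrm{RSS})$, the two statistics form a nondegenerate centered Gaussian pair, so the conditional probability is $o(\kappa-1)$. It is also at most $m(\kappa-1)$, by the bound for one coordinate. Dominated convergence now applies.

By symmetry, all $l\in\mathcal N'$ contribute equally to the expectation of the first inner sum. On $\mathcal A_j$ with $c=C_{jk}\in(0,\infty)$, the event $\mathcal E_{jk}$ contains $\{\xi_{c/\kappa}\le\xi<\xi_c\}$. Implicit differentiation gives
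$$c\,\frac{d\xi_c}{dc}=\frac{\xi_c}{1-c\Delta'(\xi_c)}\ge\frac45\,\xi_c .$$
Thus $\liminf_{\kappa\downarrow1}\mathrm{pr}(\mathcal E_{jk}\mid\mathcal F_j)/(\kappa-1)\ge\frac45\Pi_{jk}$. By Fatou's lemma, the derivative in (7) is at least $\frac45m_0\,E\sum_k\omega_k(p_i)\Pi_{jk}$. ∎

### B.4 Proof of Theorem 2

Take $A\ge8A_1$. The assumption $\nu\ge A^2L^3$ then gives $\delta\le1/(8L)<1/4$.

The variable $g^2$ has an $F$ distribution with $(\nu+1,\nu+1)$ degrees of freedom, so $Eg^4\le C$. By (6), Lemma 3 and the Cauchy–Schwarz inequality,
$$E\Big\{\max_kQ_{jk}\,;\ (\mathcal A_j\cap\mathcal G_j)^c\Big\}\le C\sqrt n\,e^{-5L/2}.$$
Combine this with (5) and Lemmas 4 and 5, using $e^{-1/(4\delta)}\le e^{-2L}$. For each $j\notin\mathcal N$,
$$E\sum_{k<m}\omega_k(p_i)Q_{jk}\le\frac{9\delta\nu L}{m_0}+\frac Cw\left(\frac{\sqrt\nu}{m_0}e^{-5L/2}+e^{-2L}+\sqrt n\,e^{-5L/2}\right).$$

This bound holds for every $i\in\mathcal N$. By Lemma 2 and (3),
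$$\mathrm{FDR}-\pi_0\alpha\le m_1\left\{9w\delta L+C\left(\frac{e^{-5L/2}}{\sqrt\nu}+\frac m\nu e^{-2L}+\frac{m\sqrt n}{\nu}e^{-5L/2}\right)\right\}.$$
Since $m\le e^L$ and $n=m+\nu\le m\nu$, each term in the round brackets is at most $w/\sqrt\nu$. Using $m_1w=\pi_1\alpha$,
$$\mathrm{FDR}-\pi_0\alpha\le(9A_1+3C)\,\pi_1\alpha\,(L^3/\nu)^{1/2}.$$
The theorem follows with $A=9A_1+3C$. ∎

## References

Barber, R. F. and Candès, E. J. (2015). Controlling the false discovery rate via knockoffs. *Ann. Statist.* 43, 2055–2085.

Benjamini, Y. and Hochberg, Y. (1995). Controlling the false discovery rate: a practical and powerful approach to multiple testing. *J. R. Statist. Soc. B* 57, 289–300.

Benjamini, Y. and Yekutieli, D. (2001). The control of the false discovery rate in multiple testing under dependency. *Ann. Statist.* 29, 1165–1188.

Candès, E., Fan, Y., Janson, L. and Lv, J. (2018). Panning for gold: model-X knockoffs for high dimensional controlled variable selection. *J. R. Statist. Soc. B* 80, 551–577.

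Dobriban, E. (2026). Preprint giving a two-sided Gaussian counterexample for BH, as cited in Wei (2026) and Zhang (2026).

Efron, B. (1965). Increasing properties of Pólya frequency functions. *Ann. Math. Statist.* 36, 272–279.

Fithian, W. and Lei, L. (2022). Conditional calibration for false discovery rate control under dependence. *Ann. Statist.* 50, 3091–3118.

Goeman, J. J., Meijer, R. J., Krebs, T. J. P. and Solari, A. (2019). Simultaneous control of all false discovery proportions in large-scale multiple hypothesis testing. *Biometrika* 106, 841–856.

Hochberg, Y. (1988). A sharper Bonferroni procedure for multiple tests of significance. *Biometrika* 75, 800–802.

Hommel, G. (1988). A stagewise rejective multiple test procedure based on a modified Bonferroni test. *Biometrika* 75, 383–386.

Javanmard, A. and Javadi, H. (2019). False discovery rate control via debiased lasso. *Electron. J. Statist.* 13, 1212–1253.

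Karlin, S. and Rinott, Y. (1981). Total positivity properties of absolute value multinormal variables with applications to confidence interval estimates and related probabilistic inequalities. *Ann. Statist.* 9, 1035–1049.

Lehmann, E. L. and Romano, J. P. (2005). Generalizations of the familywise error rate. *Ann. Statist.* 33, 1138–1154.

Lei, L. (2026). Preprint on FDR inflation under Gaussian dependence, as cited in Wei (2026) and Zhang (2026).

Loper, J. H., Lei, L., Fithian, W. and Tansey, W. (2022). Smoothed nested testing on directed acyclic graphs. *Biometrika* 109, 457–471.

Marcus, R., Peritz, E. and Gabriel, K. R. (1976). On closed testing procedures with special reference to ordered analysis of variance. *Biometrika* 63, 655–660.

Muirhead, R. J. (1982). *Aspects of Multivariate Statistical Theory*. Wiley.

Russo, L. (1981). On the critical percolation probabilities. *Z. Wahrsch. Verw. Gebiete* 56, 229–237.

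Sarkar, S. K. (1998). Some probability inequalities for ordered MTP$_2$ random variables: a proof of the Simes conjecture. *Ann. Statist.* 26, 494–504.

Sarkar, S. K. and Tang, C. Y. (2022). Adjusting the Benjamini–Hochberg method for controlling the false discovery rate in knockoff-assisted variable selection. *Biometrika* 109, 1149–1155.

Simes, R. J. (1986). An improved Bonferroni procedure for multiple tests of significance. *Biometrika* 73, 751–754.

Su, W. J. (2018). The FDR-linking theorem. arXiv:1812.08965.

Wei, Z. (2026). Uniform FDR consistency of the Benjamini–Hochberg procedure under Gaussian dependence. arXiv:2611.40273.

Zhang, X. (2026). Exact Simes inequalities for two-sided Gaussian tests. arXiv:2611.02513.
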